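\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\U{\mathcal U}
\def\N{\mathcal N}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\H{\mathcal H}
\def\m{\mathfrak m}
\def\pa{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Distance to commuting pairs]{Distance to commuting pairs\\ for arbitrary complex matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two arbitrary $n\times n$ contractions lie within $\eps$ of a commuting pair in the operator norm once their commutator is smaller than $\exp(-Cn^{3/2}\log(n/\eps))$, and that a commutator of norm $\exp(-c\sqrt n)$ does not suffice. We also estimate the distance to the pairs whose commutator has rank at most one. The latter bound has a H\"older exponent of the optimal order $n^{-1/2}$.
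\end{abstract}

\maketitle

\section*{Introduction}

Rosenthal \cite{R} and Halmos \cite{H} asked whether almost commuting matrices are close to commuting ones. For matrices of a fixed size they are, by a theorem of Luxemburg and Taylor \cite{LT}. The proof is a compactness argument and leaves the following question.

\begin{enumerate}
\item[\bf(Q)] How small, in terms of $n$ and $\eps$, must $\|[A,B]\|$ be to guarantee that two $n\times n$ contractions $A,B$ lie within $\eps$ of a commuting pair?
\end{enumerate}

For two Hermitian matrices the answer is known. Lin \cite{L} proved that it does not depend on $n$; see also \cite{FR}. After quantitative work of Hastings \cite{Ha}, Kachkovskiy and Safarov \cite{KS} bounded the distance by $C\|[A,B]\|^{1/2}$, which is optimal. For unitary matrices there is a topological obstruction \cite{V,EL}, and dimension-free estimates hold when it vanishes \cite{DHK}.

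If only one of the matrices is Hermitian, the threshold in {\bf(Q)} has order $1/n$. Pearcy and Shields \cite{PS} bounded the distance by $(2n\|[A,B]\|)^{1/2}$. Choi \cite{Ch} found pairs of this kind with $\|[A,B]\|\le2/n$ which stay at distance at least $1-1/n$ from all commuting pairs. A survey of these results is given in \cite{DSz}.

All the upper bounds just mentioned use the spectral theorem, and much less is known without it. Bernstein \cite{B} showed that almost commuting matrices have an approximate common eigenvector. General effective forms of the \L ojasiewicz inequality \cite{JKS} bound the distance by $C_n\|[A,B]\|^{\theta}$ with $\theta=C^{-n^2}$ and an unspecified $C_n$. We are not aware of a better upper bound in the literature, nor of an example ruling out a threshold polynomial in $1/n$.

Our main results, Theorems \ref{t:main} and \ref{t:rank}, make no assumptions on $A$ and $B$. They show that
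\begin{enumerate}
\item[--] the threshold in {\bf(Q)} is exponential in a power of $n$, and the power lies between $1/2$ and $3/2$ (Corollary \ref{c:threshold});
\item[--] a commutator of norm $\exp(-C\sqrt n\log(n/\eps))$ can be reduced to rank at most one by a perturbation of norm $\eps$, and here $\sqrt n$ cannot be replaced by a function of smaller order;
\item[--] under the same condition, $A$ and $B$ are triangular up to $\eps$ in a common orthonormal basis (Corollary \ref{c:schur}).
\end{enumerate}

\section{Notation and results}

\subsection{Main theorems}
For a pair $T=(A,B)$ of complex $n\times n$ matrices put $\|T\|=\|A\|+\|B\|$ and $E(T)=[A,B]$. Distances between pairs refer to this norm. Consider all pairs with $\|A\|,\|B\|\le1$ and $\|E(T)\|\le\delta$, and let
\begin{itemize}
\item $F_n(\delta)$ be the largest distance from such a pair to the set of commuting pairs;
\item $F_n^1(\delta)$ be the largest distance from such a pair to the set $\mathcal X_n$ of pairs whose commutator has rank at most one.
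\end{itemize}

\begin{theorem}\label{t:main}
There are absolute constants $C,c>0$ such that
\begin{equation}\label{upper}
F_n(\delta)\le Cn^4\,\delta^{\,c/n^{3/2}}
\end{equation}
for all $n\ge1$ and $0<\delta\le1$. If $N:=\lfloor\sqrt{n/2}\rfloor\ge8$ and $0<\delta\le2^{-N}$, then
\begin{equation}\label{lower}
F_n(\delta)\ge\tfrac15\,\delta^{1/N}.
\end{equation}
\end{theorem}

\begin{cor}\label{c:threshold}
Let $\delta_n(\eps)=\sup\{\delta:F_n(\delta)\le\eps\}$. If $0<\eps<1/10$ and $n\ge128$, then
$$
\exp\bigl(-Cn^{3/2}\log(n/\eps)\bigr)\ \le\ \delta_n(\eps)\ \le\ (5\eps)^{\lfloor\sqrt{n/2}\rfloor}.
$$
\end{cor}

\begin{theorem}\label{t:rank}
There are absolute constants $C,c>0$ such that
\begin{equation}\label{upper1}
F^1_n(\delta)\le Cn^3\,\delta^{\,c/\sqrt n}
\end{equation}
for all $n\ge1$ and $0<\delta\le1$. For every $n\ge C$ there is $c_n>0$ such that
\begin{equation}\label{lower1}
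F^1_n(\delta)\ge c_n\,\delta^{\,C/\sqrt n},\qquad 0<\delta\le1.
\end{equation}
\end{theorem}

Every pair in $\mathcal X_n$ is simultaneously triangularizable \cite{G,La}. Hence \eqref{upper1} gives the following approximate Schur theorem.

\begin{cor}\label{c:schur}
If $A,B$ are $n\times n$ contractions, then in some orthonormal basis both of them are within $Cn^3\|[A,B]\|^{c/\sqrt n}$ of upper triangular matrices.
\end{cor}

\begin{remark}
The exponents in Theorem \ref{t:rank} have the same order. Those in Theorem \ref{t:main} do not, and we have not determined the correct power of $n$ there. The place where a factor $n$ is lost is indicated in Remark \ref{r:loss}.
\end{remark}

\begin{remark}
The pairs proving \eqref{lower} are explicit and have commutators of rank one. Therefore the exponential dependence on $n$ cannot be avoided by measuring the commutator in the trace norm, or in any other Schatten norm.
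\end{remark}

\subsection{Notation}
\begin{itemize}
\item $C$ and $c$ are positive absolute constants which may change from line to line. Constants with a numerical subscript are absolute and fixed.
\item $\|\cdot\|$ is the operator norm. $|\cdot|$ is the Euclidean norm of a vector, or the Hilbert--Schmidt norm of a matrix or a tuple of matrices. $T^t=(A^t,B^t)$ is the transposed pair.
\item $z=(x,y)=(z_1,z_2)$ is a point of $\C^2$ and $\O_\rho=\{|z|<\rho\}$. Integrals over $\C^2$ are taken with respect to Lebesgue measure, and $g''=(g_{j\bar k})$ is the complex Hessian in $z$.
\item $\U=\{T:\|T\|<50\}$ and $R=100$.
\item $\pa_\xi h$ and $\bar\pa_\xi h$ are the derivatives of $h(\cdot+s\xi)$ in $s$ and $\bar s$ at $s=0$, and $L_\xi=\pa_\xi\bar\pa_\xi$ is the Levi form. At a local maximum of a smooth real function $h$ we have $\pa_\xi h=0$ and $L_\xi h\le0$.
\item $\omega(\xi,\xi')=\tr(\alpha\beta'-\beta\alpha')$ for pairs of matrices $\xi=(\alpha,\beta)$ and $\xi'=(\alpha',\beta')$.
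\end{itemize}
The antilinear isometry $\mathcal J(\alpha,\beta)=(-\beta^*,\alpha^*)$ satisfies $\omega(\xi,\mathcal J\xi)=|\xi|^2$. A subspace of more than half the full dimension meets its preimage under $\mathcal J$ nontrivially. Hence
\begin{equation}\label{half}
\dim\mathcal L>n^2\quad\Longrightarrow\quad\omega(\xi,\xi')=1\ \text{ for some unit }\xi,\xi'\in\mathcal L.
\end{equation}

\subsection{Plan of proof}
For \eqref{upper} it is enough to show that a small perturbation halves $|E|$. Suppose that it does not. Then the function $-\log|E|^2$, modified by lower order terms, has a local maximum. We shall find a subspace of dimension greater than $n^2$ on which the second order condition at this maximum forces $\omega$ to be small. This contradicts \eqref{half}.

Smallness of $\omega$ comes from a plane curve. For commuting pairs with simple joint spectrum, $\omega$ is the sum of the forms $dx\wedge dy$ over the joint eigenvalues. Any $n$ points lie on a curve of degree about $\sqrt{2n}$, and $\omega$ vanishes on the deformations which keep the eigenvalues on this curve. These are $n$ conditions.

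An almost commuting pair has no joint eigenvalues. Instead, in Section \ref{s:int} we write $\omega$ as an integral over $\C^2$ which is concentrated near the approximate joint spectrum. In Section \ref{s:aux} we construct the curve, together with a function $\Xi$ whose Levi form controls the integral near it. The main theorems are proved in Section \ref{s:proofs}.

Several classical ideas are used. Maximizing a penalized function is the device behind Ekeland's principle \cite{E}, and the integrations by parts in Sections \ref{s:int} and \ref{s:aux} are those of Chern, Levine and Nirenberg \cite{CLN}. Step 1 in the proof of Theorem \ref{t:aux} is a quantitative form of Amitsur's lemma on locally linearly dependent operators \cite{A}. In Subsection \ref{s:up} the curvature of a subbundle is compensated by a determinant, as in Skoda's division theorem \cite{S}. Lemma \ref{l:words} is a quantitative form of an argument in \cite[Chapter 2]{N}. The lower bound \eqref{lower} uses a block determinant related to Choi's \cite{Ch} and, like \cite{EL}, a winding number.

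\section{Gram determinants and polynomials}

\begin{lemma}\label{l:gram}
Let $D$ be a holomorphic family of injective operators from a finite dimensional Hilbert space to a Hilbert space. Put $H=D^*D$, $\Pi=DH^{-1}D^*$ and
$$
\phi_\xi=(I-\Pi)(\pa_\xi D)H^{-1/2}.
$$
\begin{enumerate}
\item[\rm(a)] We have $\bar\pa_\eta(H^{-1}D^*\pa_\xi D)=H^{-1/2}\phi_\eta^*\phi_\xi H^{1/2}$ and $\pa_\xi\bar\pa_\eta\log\det H=\tr\phi_\eta^*\phi_\xi$.
\item[\rm(b)] For every vector $g$ we have $|(I-\Pi)(\pa_\xi D)g|\le|\phi_\xi|\,|Dg|$.
\item[\rm(c)] Suppose that $Dg=(Kg,\gamma g)$ with $\gamma>0$. Let $\Y(K)$ be the spectral subspace of $KK^*$ corresponding to $[\gamma^2,\infty)$. If $w\perp\Y(K)$, then $|w|^2\le2|(I-\Pi)(w,0)|^2$. If $w\in\Y(K)$, then $w=Kg$ for some $g$ with $|Dg|^2\le2|w|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\bar\pa_\eta(H^{-1}D^*)=H^{-1}(\pa_\eta D)^*(I-\Pi)$ and $\pa_\xi\log\det H=\tr H^{-1}D^*\pa_\xi D$. Part (b) holds because $|H^{1/2}g|=|Dg|$. In (c), the upper left block of $\Pi$ is $KK^*(KK^*+\gamma^2)^{-1}$, which is at most $1/2$ on $\Y(K)^\perp$. If $w\in\Y(K)$, the norm of its shortest preimage under $K$ is at most $|w|/\gamma$.
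\end{proof}

In particular, if $h$ is a nonvanishing holomorphic vector function, then
\begin{equation}\label{levi-log}
L_\xi\log|h|^2=|h|^{-2}\min_{\lambda\in\C}|\pa_\xi h-\lambda h|^2.
\end{equation}

For a polynomial $g(x,y)$ we define $g(T)$ by replacing each monomial $x^iy^j$ with the average of all words containing $i$ letters $A$ and $j$ letters $B$. Then $(sx+ty)^k$ becomes $(sA+tB)^k$. These powers span all polynomials, and $\tr\bigl((sA+tB)^k[A,B]\bigr)=0$. Therefore
\begin{equation}\label{trace}
\tr\bigl(g(T)E(T)\bigr)=0\quad\text{for all $g$ and $T$.}
\end{equation}

Let $d=\lceil\sqrt{2n}\rceil$, and let $\P$ be the space of polynomials of degree at most $d$. We denote by $\|g\|$ the Euclidean norm of the coefficients of $g$. Note that $n<\dim\P\le Cn\le C^d$. Let $T\in\U$, $z\in\O_R$, and let $f,g\in\P$ have norm at most one. Estimating word by word, we get
\begin{equation}\label{poly1}
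|g(T)|\le C^d,\qquad|\pa_\xi g(T)|\le C^d|\xi|,\qquad\|[f(T),g(T)]\|\le C^d|E(T)|.
\end{equation}
Telescoping the words in $f(T)-f(z)$ from either end and multiplying by $f(T)+f(z)$, we also obtain
\begin{equation}\label{poly2}
f(T)^2-f(z)^2=P_1(A-x)+P_2(B-y)=(A-x)P_3+(B-y)P_4
\end{equation}
with $\|P_i\|\le C^d$.

\section{An integral formula}\label{s:int}

Fix $\gamma\in(0,1)$. Let $a=A-x$, $b=B-y$ and
$$
H=a^*a+b^*b+\gamma^2,\qquad\tilde H=aa^*+bb^*+\gamma^2,\qquad u_T(z)=\log\det H.
$$
Lemma \ref{l:gram} applies to $Dw=(aw,bw,\gamma w)$, which is holomorphic in $(T,z)$. Thus $u_T(z)$ is plurisubharmonic in $(T,z)$, and its complex Hessian is the Gram matrix of the corresponding operators $\phi$. For $\xi=(\alpha,\beta)$ put $\Gamma_\xi=H^{-1}(a^*\alpha+b^*\beta)$. Given $\xi$ and $\xi'$, define
\begin{equation}\label{Idef}
\begin{aligned}
\mathcal I(z)&=\tr\bigl(\pa_{\bar x}\Gamma_\xi\,\pa_{\bar y}\Gamma_{\xi'}-\pa_{\bar y}\Gamma_\xi\,\pa_{\bar x}\Gamma_{\xi'}\bigr)\\
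&=\tr\bigl(\phi_x^*\phi_\xi\phi_y^*\phi_{\xi'}-\phi_y^*\phi_\xi\phi_x^*\phi_{\xi'}\bigr).
\end{aligned}
\end{equation}
The two expressions agree by Lemma \ref{l:gram}(a). We write $\tilde{\mathcal I}$ for the same function built from the transposes of $T$, $\xi$ and $\xi'$.

\begin{lemma}\label{l:formula}
$\displaystyle\lim_{\rho\to\infty}\int_{\O_\rho}(\mathcal I+\tilde{\mathcal I})=\pi^2\,\omega(\xi,\xi')$.
\end{lemma}

\begin{proof}
We have $\mathcal I=\pa_{\bar x}\tr(\Gamma_\xi\pa_{\bar y}\Gamma_{\xi'})-\pa_{\bar y}\tr(\Gamma_\xi\pa_{\bar x}\Gamma_{\xi'})$. Replacing $T$ by $0$ changes the two traces by $O(|z|^{-4})$ as $z\to\infty$. By the divergence theorem, the limit of $\int_{\O_\rho}\mathcal I$ can therefore be computed at $T=0$. There $\Gamma_\xi=-(s_1\alpha+s_2\beta)$ with $s_j=\bar z_j/(|z|^2+\gamma^2)$, so that
$$
\mathcal I=\omega(\xi,\xi')\det\Bigl(\frac{\pa s_j}{\pa\bar z_k}\Bigr)=\frac{\gamma^2\,\omega(\xi,\xi')}{(|z|^2+\gamma^2)^3}.
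$$
The integral of this function is $\frac{\pi^2}2\omega(\xi,\xi')$. Transposition preserves $\omega$, so $\tilde{\mathcal I}$ gives the same contribution.
\end{proof}

For an almost commuting pair, the two densities nearly cancel away from the approximate joint spectrum.

\begin{lemma}\label{l:cancel}
Let $|\xi|,|\xi'|\le1$, and let $|E|$, $|\pa_\xi E|$ and $|\pa_{\xi'}E|$ be at most $\gamma^2$ at $T$. If $H\ge\sigma^2$ and $\tilde H\ge\sigma^2$ at a point $z$, where $\sigma\ge\gamma$, then
$$
|\mathcal I(z)+\tilde{\mathcal I}(z)|\le Cn\gamma^2(\sigma^{-5}+\sigma^{-6}).
$$
\end{lemma}

\begin{proof}
Consider the column $X=\binom ab$ and the row $Y=(-b,a)$, and denote their derivatives by subscripts. Since $YX=E$, we have
$$
YX_\xi+Y_\xi X=\pa_\xi E,\qquad YX_v+Y_vX=0\quad\text{for }v\in\{x,y\}.
$$
The matrix $U=(XH^{-1/2},\,Y^*\tilde H^{-1/2})$ is square, and $\|I-U^*U\|\le2\gamma^2\sigma^{-2}$. Hence
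$$
\Delta:=I-UU^*=I-XH^{-1}X^*-Y^*\tilde H^{-1}Y
$$
satisfies the same bound.

Transposing under the trace, we see that $\tilde{\mathcal I}$ is given by the first line of \eqref{Idef} with $\Gamma_\xi=H^{-1}X^*X_\xi$ replaced by $\tilde\Gamma_\xi=Y_\xi Y^*\tilde H^{-1}$. Put $M_\xi=YX_\xi$ and $N_v=H^{-1}(YX_v)^*\tilde H^{-1}$. Then
\begin{align*}
\pa_{\bar v}\Gamma_\xi&=H^{-1}X_v^*(I-XH^{-1}X^*)X_\xi=N_vM_\xi+H^{-1}X_v^*\Delta X_\xi,\\
\pa_{\bar v}\tilde\Gamma_\xi&=Y_\xi(I-Y^*\tilde H^{-1}Y)Y_v^*\tilde H^{-1}=(M_\xi-\pa_\xi E)N_v+Y_\xi\Delta Y_v^*\tilde H^{-1}.
\end{align*}
Both derivatives have norm at most $\sigma^{-2}$, and $\|N_v\|\le\sigma^{-3}$. So they differ from $N_vM_\xi$ and $M_\xi N_v$, respectively, by at most $2\gamma^2(\sigma^{-3}+\sigma^{-4})\le4\sigma^{-2}$. The same holds for $\xi'$. Up to the stated error, $\mathcal I+\tilde{\mathcal I}$ thus equals
$$
\tr(N_xM_\xi N_yM_{\xi'}-N_yM_\xi N_xM_{\xi'})+\tr(M_\xi N_xM_{\xi'}N_y-M_\xi N_yM_{\xi'}N_x),
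$$
which is zero by cyclicity of the trace.
\end{proof}

Near the spectrum we shall bound $\mathcal I$ by the density of a Levi form. Consider the $3\times3$ complex Hessian of $u_{T+z_0\xi}(z_1,z_2)$, and let $Q^{jk}$ be the cofactor of its entry $\pa_j\bar\pa_ku$. For a real function $g(z)$ put
$$
Q_\xi[g]=\sum_{j,k=1}^2g_{j\bar k}\,Q^{jk}\big|_{z_0=0}.
$$
This is nonnegative if $g''\ge0$. We write $\tilde Q_\xi[g]$ for the same expression built from $T^t$ and $\xi^t$.

\begin{lemma}\label{l:cof}
{\rm(a)} If $g\in C_0^\infty(\C^2)$, then $L_\xi\int g\det u_T''=\int Q_\xi[g]$.

{\rm(b)} If $\psi''>0$, then $|\mathcal I|\le(\det\psi'')^{-1/2}\bigl(Q_\xi[\psi]+Q_{\xi'}[\psi]\bigr)$.
\end{lemma}

\begin{proof}
Cofactors of a Hessian are divergence free, that is, $\sum_{j=0}^2\pa_jQ^{jk}=0$ and $\sum_{k=0}^2\bar\pa_kQ^{jk}=0$. Hence $\pa_0\bar\pa_0Q^{00}=\sum_{j,k=1}^2\pa_j\bar\pa_kQ^{jk}$. As $Q^{00}=\det u''$, integration by parts gives (a).

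Both sides of (b) are unchanged by a unitary change of the coordinates $z$. We may therefore assume that $\psi''=\operatorname{diag}(\lambda_1,\lambda_2)$ at the given point. Regard the operators $\phi$ as vectors in the Hilbert--Schmidt space, and write $|e\wedge e'|^2=|e|^2|e'|^2-|\langle e,e'\rangle|^2$. Then
$$
Q_\xi[\psi]=\lambda_1|\phi_\xi\wedge\phi_y|^2+\lambda_2|\phi_\xi\wedge\phi_x|^2.
$$
The second line of \eqref{Idef} is alternating in $(\phi_x,\phi_y)$ and in $(\phi_\xi,\phi_{\xi'})$, and is bounded by twice the product of the four norms. Orthogonalizing both pairs, we get $|\mathcal I|\le2|\phi_x\wedge\phi_y|\,|\phi_\xi\wedge\phi_{\xi'}|$.

For unit vectors, $\sqrt2\,|e\wedge e'|$ is the Euclidean distance between the projections onto $e$ and $e'$. Ptolemy's inequality now yields
$$
|\mathcal I|\le2\bigl(|\phi_\xi\wedge\phi_x|\,|\phi_{\xi'}\wedge\phi_y|+|\phi_\xi\wedge\phi_y|\,|\phi_{\xi'}\wedge\phi_x|\bigr).
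$$
By the Cauchy--Schwarz inequality, this is at most $2(\lambda_1\lambda_2)^{-1/2}(Q_\xi[\psi]\,Q_{\xi'}[\psi])^{1/2}$, and (b) follows.
\end{proof}

\section{An auxiliary function}\label{s:aux}

From now on
\begin{equation}\label{param}
0<r\le c_0,\qquad\gamma=r^{100d},\qquad\ell=\log(1/\gamma).
\end{equation}
The absolute constant $c_0$ is taken so small that $\ell$, and every quantity of the form $C^d$ occurring below, is at most $\gamma^{-1/100}$. Note also that
\begin{equation}\label{ell}
\ell^2r\le Cnr^{1/2}.
\end{equation}
Let $V_T$ be the operator $g\mapsto g(T)$ from $\P$ to the matrices with the Hilbert--Schmidt norm. Denote by $\nu(T)=\dim\Y(V_T)$ the number of its singular values which are at least $\gamma$.

\begin{theorem}\label{t:aux}
There is a continuous function $\Xi$ on $\U$, invariant under unitary conjugation, such that
\begin{enumerate}
\item[\rm(x$_1$)] $|\Xi|\le Cn\ell$;
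\item[\rm(x$_2$)] $\Xi(hTh^{-1})\ge\Xi(T)-Cn\|h-I\|$ if $\|h-I\|\le1/2$ and both pairs lie in $\U$.
\end{enumerate}
If $T\in\U$ and $|E(T)|\le\gamma^2$, then there are a smooth function $\Xi_0\le\Xi$ with $\Xi_0(T)=\Xi(T)$ and a subspace $\N$ of the space of pairs such that, at the point $T$,
\begin{enumerate}
\item[\rm(x$_3$)] $\operatorname{codim}\N\le\min\{n,\nu(T)\}$;
\item[\rm(x$_4$)] $|\pa_\xi\Xi_0|\le\gamma^{-6}|\xi|$ for all $\xi$, and $L_\xi\Xi_0\ge-C|\xi|^2$ for $\xi\in\N$;
\item[\rm(x$_5$)] $|\omega(\xi,\xi')|\le Cn^2\ell r$ for any two vectors $\xi,\xi'\in\N$, each of which satisfies the conditions $|\xi|\le1$, $|\pa_\xi E|\le\gamma^2$ and $L_\xi\Xi_0\le1$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. Fix a smooth probability density $\eta$ on $\C^2$, supported in $\O_2$ and positive on $\overline{\O_1}$, and put $\eta_r(z)=r^{-4}\eta(z/r)$. For $f\in\P\setminus\{0\}$ define
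\begin{gather*}
h_f(z)=\log\bigl(|f(z)|^2\|f\|^{-2}+\gamma^2\bigr),\qquad\psi_f=h_f*\eta_r+|z|^2,\\
\Z_f=\{z\in\O_R:|f(z)|\le\gamma^{1/20}\|f\|\}.
\end{gather*}

\begin{lemma}\label{l:psi}
We have $\psi_f''\ge I$, $|\psi_f|\le C\ell$ on $\O_{3R}$, and $\int_{\O_{2R}}|\nabla\psi_f|\le C\ell$. On $\Z_f$ we have $\det\psi_f''\ge cr^{-2}$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$. The first two statements hold because $h_f$ is plurisubharmonic and lies between $-2\ell$ and $Cd$ on $\O_{4R}$. The third follows by integrating the inequality $\Delta(\psi_f+C\ell)^2\ge2|\nabla\psi_f|^2$ against a cut-off function.

Let $z\in\Z_f$. Denote by $M(t)$ and $M_0(t)$ the means of $h_f$ and $\log|f|^2$ over the sphere of radius $t$ about $z$. Both are convex nondecreasing functions of $\log t$, and the slope of $M_0$ is at most $2d$. On the sphere of radius $4R$ we have $\log|f|^2\le Cd$, while $|f|\ge1$ at some point of the unit torus. The Poisson inequality at that point gives $M_0(4R)\ge-Cd$. Therefore
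$$
M(r)\ge M_0(r)\ge-Cd-2d\log(1/r)\ge-\ell/20.
$$
On the sphere of radius $\gamma$ we have $|f|\le2\gamma^{1/20}$, so $M(\gamma)\le2-\ell/10$. Since $\log(r/\gamma)\le\ell$, convexity gives $rM'(r)\ge1/40$. The integral of $\Delta h_f$ over the ball of radius $r$ about $z$ is $2\pi^2r^3M'(r)\ge cr^2$. Hence $\Delta\psi_f(z)\ge cr^{-2}$. So one eigenvalue of $\psi_f''(z)$ is at least $cr^{-2}$, and the other is at least $1$.
\end{proof}

Fix $\chi\in C_0^\infty(\O_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on $\O_R$. For $T\in\U$,
\begin{equation}\label{far}
H,\tilde H\ge|z|^2/4\quad\text{if }|z|\ge R.
\end{equation}
On the shell $R\le|z|\le2R$, the first and second derivatives of $u_T$ in $z$ are therefore bounded by $Cn$, and $|Q^{jk}|\le Cn|\xi|^2$ for $j,k\in\{1,2\}$. The nonnegative function $\det u_T''$ is a divergence, so $\int_{\O_{2R}}\det u_T''\le Cn^2$. Put
$$
\Phi(T,f)=\frac1W\int\chi\,\psi_f\,\bigl(\det u_T''+\det u_{T^t}''\bigr),\qquad W=C_0n^2\ell.
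$$
We choose $C_0$ so that $|\Phi|\le1$ and $\int\chi\,(\det u_T''+\det u_{T^t}'')\le W$.

\begin{lemma}\label{l:Phi}
The function $\Phi$ is smooth, and
\begin{enumerate}
\item[\rm(a)] $\Phi(T,f)+\log\|f\|^2$ is plurisubharmonic in $f$;
\item[\rm(b)] $|\Phi(hTh^{-1},f)-\Phi(T,f)|\le C\|h-I\|$ for $T$ and $h$ as in {\rm(x$_2$)};
\item[\rm(c)] $W L_\xi\Phi\ge\int_{\O_R}\bigl(Q_\xi[\psi_f]+\tilde Q_\xi[\psi_f]\bigr)-Cn\ell|\xi|^2$, where $f$ is kept fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a term independent of $f$, $\Phi$ is the integral of $h_f$ against a positive measure of mass at most one. Since $\log\|f\|^2$ and $h_f(z)+\log\|f\|^2$ are plurisubharmonic in $f$, we get (a).

Let $g=\chi\psi_f$. The matrix $g''-\chi\psi_f''$ is supported in the shell, and its $L^1$-norm is at most $C\ell$ by Lemma \ref{l:psi}. Together with Lemma \ref{l:cof}(a), this proves (c).

For (b), let $u_0=u_T$ and $u_1=u_{hTh^{-1}}$. The matrix $H$ corresponding to $hTh^{-1}$ is
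$$
(h^*)^{-1}\bigl(a^*h^*ha+b^*h^*hb+\gamma^2h^*h\bigr)h^{-1},
$$
so $|u_1-u_0|\le Cn\|h-I\|$. Let $\{\cdot,\cdot\}$ be the symmetric bilinear form with $\{w,w\}=\det w''$. Integration by parts gives
$$
\int g\,(\det u_1''-\det u_0'')=\int(u_1-u_0)\,\{g,u_0+u_1\},\qquad\int\{g,u_0+u_1\}=0.
$$
The negative part of $\{g,u_0+u_1\}$ comes only from $g''-\chi\psi_f''$, and its integral is at most $Cn\ell$. Hence $\int|\{g,u_0+u_1\}|\le Cn\ell$, and the first integral is bounded by $Cn^2\ell\|h-I\|$. The transposed pair is treated in the same way.
\end{proof}

\subsection*{Proof of Theorem \ref{t:aux}}
For $v\in\C^n$ let $K\colon\P\to\C^n$ be the operator $Kg=g(T)v$, and let $Dg=(Kg,\gamma g)$. In this proof $\Pi$ and $\phi$ refer to this family $D$, which is holomorphic in $(T,v)$. Define
$$
\Theta(T,v,f)=\Phi(T,f)+\log\frac{\gamma^2\|f\|^2}{|Df|^2}+2\log\det(I+\gamma^{-2}K^*K)-2n|v|^2
$$
and $\Xi(T)=\max_{v,f}\Theta(T,v,f)$.

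The function $\Theta$ is unchanged when $f$ is scaled, so we may take $\|f\|=1$. Since $K$ has rank at most $n$, the derivative of $\Theta(T,tv,f)$ at $t=1$ is at most $4n-4n|v|^2$. So the maximum is attained, and only at points with $|v|\le1$. It follows that $\Xi$ is continuous, and it is clearly unitarily invariant.

The second term of $\Theta$ is nonpositive and vanishes for $f\in\ker K$. This kernel is nontrivial because $\dim\P>n$. In view of \eqref{poly1}, we get (x$_1$). Replacing $(T,v)$ by $(hTh^{-1},hv)$ turns $K$ into $hK$, so (x$_2$) follows from Lemma \ref{l:Phi}(b).

Now let $|E(T)|\le\gamma^2$, and let $(v,f)$ be a maximizer with $\|f\|=1$. Put
$$
\Xi_0=\Theta(\cdot,v,f),\qquad\N=\{\xi:(\pa_\xi K)f\perp\Y(K)\}.
$$

\emph{Step 1: the matrix $f(T)^2$ is small.}
Comparing $f$ with an element of $\ker K$ and using $|\Phi|\le1$, we find $|Df|\le e\gamma$. Given a unit vector $w\in\C^n$, let $\pa_w$ denote the derivative in $v$, and choose $g\in\P$ with $Dg=-\Pi(\pa_wD)f$. Along the line $(v+sw,f+sg)$, the derivative of $Df$ at $s=0$ is
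\begin{equation}\label{der}
\bigl(f(T)w+g(T)v,\ \gamma g\bigr)=(I-\Pi)(\pa_wD)f.
\end{equation}
By Lemma \ref{l:Phi}(a), \eqref{levi-log} and Lemma \ref{l:gram}(a),(b), the Levi form of $\Theta$ along this line is at least $-|\phi_w|^2+2|\phi_w|^2-2n$. Hence $|\phi_w|^2\le2n$, and the vector \eqref{der} has norm at most $4\sqrt n\,\gamma$. In particular, $\|g\|\le4\sqrt n$. The identity
$$
f(T)^2w=f(T)\bigl(f(T)w+g(T)v\bigr)-[f(T),g(T)]v-g(T)f(T)v
$$
and \eqref{poly1} now give $\|f(T)^2\|\le C^d\gamma$.

If $z\in\O_R\setminus\Z_f$, then $|f(z)|^2\ge\gamma^{1/10}$. Applying \eqref{poly2} and its adjoint to unit vectors, we conclude that
\begin{equation}\label{off}
H,\tilde H\ge\gamma^{2/5}\quad\text{on }\O_R\setminus\Z_f.
\end{equation}

\emph{Step 2: proof of {\rm(x$_3$)} and {\rm(x$_4$)}.}
Since $|Kg|\le|V_Tg|$ for all $g$, we have $\dim\Y(K)\le\min\{n,\nu(T)\}$. This gives (x$_3$).

Derivatives of $u_T(z)$ of order $k\in\{1,2,3\}$ in unit directions are bounded by $Cn\gamma^{-k}$. Hence $|\pa_\xi\Phi|\le C\gamma^{-5}|\xi|$. By \eqref{poly1}, the derivatives of the other terms of $\Xi_0$ are at most $C^d\gamma^{-1}|\xi|$. This proves the first bound in (x$_4$).

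For $\xi\in\N$, Lemma \ref{l:gram}(b),(c) and \eqref{levi-log} give
$$
L_\xi\log|Df|^2\le|(\pa_\xi K)f|^2\,|Df|^{-2}\le2|\phi_\xi|^2=2L_\xi\log\det(I+\gamma^{-2}K^*K).
$$
Thus $L_\xi\Xi_0\ge L_\xi\Phi$ on $\N$, and the second bound follows from Lemma \ref{l:Phi}(c).

\emph{Step 3: proof of {\rm(x$_5$)}.}
By Step 2 we have $L_\xi\Phi\le1$ and $L_{\xi'}\Phi\le1$. Lemmas \ref{l:cof}(b), \ref{l:psi} and \ref{l:Phi}(c) yield
$$
\int_{\Z_f}\bigl(|\mathcal I|+|\tilde{\mathcal I}|\bigr)\le Cr(W+n\ell)\le Cn^2\ell r.
$$
Outside $\Z_f$ we apply Lemma \ref{l:cancel}. By \eqref{off} and \eqref{far}, we can take $\sigma=\gamma^{1/5}$ in $\O_R$ and $\sigma=|z|/2$ elsewhere. The integral of $|\mathcal I+\tilde{\mathcal I}|$ over $\C^2\setminus\Z_f$ is therefore at most $Cn\gamma^{4/5}\le r$. Now (x$_5$) follows from Lemma \ref{l:formula}. \qed

\section{Proofs of Theorems \ref{t:main} and \ref{t:rank}}\label{s:proofs}

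\subsection{The upper bound \eqref{upper}}\label{s:up}

Let $\|T_0\|\le3$ and $\delta=|E(T_0)|>0$. Define $\gamma$, $r$ and $\eps$ by
$$
\delta=\gamma^{C_1n},\qquad\gamma=r^{100d},\qquad\eps=C_2n^2r^{1/4},
$$
where $C_1$ and $C_2$ are sufficiently large. Assume that $\eps\le1$, so that \eqref{param} holds. We claim that $|E|\le\delta/2$ at some point of the ball $|T-T_0|\le\eps$.

Suppose not. Let $\tau(T)=\log\det(I+\gamma^{-2}V_T^*V_T)$. By \eqref{poly1} and (x$_1$), the oscillation of $\Xi+2\tau$ on $\U$ is at most $S=Cn\ell$. Put $k=(S+2)\eps^{-2}$, and note that $1\le k\le\gamma^{-1}$. Let $T$ be a point of the ball at which
\begin{equation}\label{pot}
\Xi+2\tau-\log|E|^2-k|T-T_0|^2
\end{equation}
is maximal. Comparison with $T_0$ gives
$$
\log\bigl(|E(T)|^2/\delta^2\bigr)+k|T-T_0|^2\le S.
$$
Since $|E(T)|>\delta/2$, the point $T$ is interior. If $C_1$ is large enough, we also have $|E(T)|\le e^{S/2}\delta\le\gamma^{10}$. Take $\Xi_0$ and $\N$ from Theorem \ref{t:aux}. The function \eqref{pot} still has a local maximum at $T$ when $\Xi$ is replaced by $\Xi_0$.

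By \eqref{trace}, the subspace $\Y^*=\{Y^*:Y\in\Y(V_T)\}$ is orthogonal to $E=E(T)\ne0$. Hence
$$
\mathcal T=\{\xi:\pa_\xi E\in\C E\oplus\Y^*\}
$$
has dimension at least $n^2+\nu(T)+1$. By (x$_3$), $\dim(\mathcal T\cap\N)>n^2$.

Let $\xi\in\mathcal T$ be a unit vector, with $\pa_\xi E=\lambda E+Y^*$. We apply Lemma \ref{l:gram} to $Dg=(V_Tg,\gamma g)$, so that $L_\xi\tau=|\phi_\xi|^2$. Choose $g$ with $g(T)=Y$ and $|Dg|^2\le2|Y|^2$. By \eqref{trace}, the functional $(X,h)\mapsto\tr(XE)$ vanishes on $\Ran D$. Differentiating \eqref{trace} and using Lemma \ref{l:gram}(b), we obtain
$$
|Y|^2=\tr(Y\pa_\xi E)=-\tr\bigl((\pa_\xi g(T))E\bigr)\le|E|\,|\phi_\xi|\,|Dg|.
$$
Thus $|Y|\le\sqrt2\,|E|\,|\phi_\xi|$. By \eqref{levi-log},
$$
L_\xi\log|E|^2=|Y|^2|E|^{-2}\le2L_\xi\tau.
$$
The second order condition at the maximum now gives $L_\xi\Xi_0\le k$.

We have $\lambda=\pa_\xi\log|E|^2$, and $|\pa_\xi\tau|$ and $|\phi_\xi|$ are at most $C^d\gamma^{-1}$. The first order condition and (x$_4$) give $|\lambda|\le\gamma^{-7}$. Therefore $|\pa_\xi E|\le\gamma^2$.

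By \eqref{half}, there are unit vectors $\xi,\xi'\in\mathcal T\cap\N$ with $\omega(\xi,\xi')=1$. Applying (x$_5$) to $k^{-1/2}\xi$ and $k^{-1/2}\xi'$ and using \eqref{ell}, we get
$$
1\le Cn^2\ell rk\le Cn^4r^{1/2}\eps^{-2}=C/C_2^2.
$$
This is false for large $C_2$, and the claim is proved.

Now let $A,B$ be contractions with $\|[A,B]\|\le\delta\le1$, so that $|[A,B]|\le\sqrt n\,\delta$. Apply the claim repeatedly, stopping if the commutator vanishes. With $\theta=(400C_1nd)^{-1}$, the lengths of the steps add up to at most
$$
\sum_{j\ge0}C_2n^2\bigl(2^{-j}\sqrt n\,\delta\bigr)^\theta\le Cn^{7/2}\delta^\theta.
$$
If the right hand side is at most $1/2$, all the pairs obtained satisfy $\|T\|\le3$, and they converge to a commuting pair. Otherwise \eqref{upper} follows from the trivial bound $F_n\le2$.

\begin{remark}\label{r:loss}
The term $\tau$ must enter \eqref{pot} with a weight comparable to that of $\log|E|^2$, and its oscillation may be of order $n\ell$. This forces the choice $\delta=\gamma^{C_1n}$. In the next subsection additional variables supply the dimensions which $\tau$ supplies here, and a fixed power of $\gamma$ is enough.
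\end{remark}

\subsection{The upper bound \eqref{upper1}}

Consider triples $m=(T,p,q)$, where $p$ is a column and $q$ is a row of length $n$, and put $\mu(m)=E(T)+pq$. We shall find a zero of $\mu$ near $(T,0,0)$. Throughout, $\|T\|,|p|,|q|\le5$.

\begin{lemma}\label{l:words}
For every word $w$ of length $k$ in $A$ and $B$ we have $|qwp|\le4\cdot10^k\sqrt n\,|\mu|$.
\end{lemma}

\begin{proof}
Let $t=\sqrt n\,|\mu|$, and let $x_k$ be the maximum of $|qwp|$ over the words of length $k$. If $g$ is a monomial of degree $k$, then $|qg(T)p|=|\tr(g(T)\mu)|\le5^kt$ by \eqref{trace}. Interchanging two adjacent distinct letters changes $qwp$ by $\pm qw_1(\mu-pq)w_2p$. Hence
$$
x_k\le(k^2+1)5^kt+k^2\max_{i+j=k-2}x_ix_j,
$$
where the last term is absent for $k<2$. This proves the lemma by induction as long as $k^2t\le12$. If $k^2t>12$, then $2^kt>10$, and the trivial bound $x_k\le5^{k+2}$ suffices.
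\end{proof}

Let $m_0=(T_0,p_0,q_0)$ with $\|T_0\|\le3$ and $|p_0|,|q_0|\le1$, and let $\delta=|\mu(m_0)|>0$. Define $\gamma$, $r$ and $\eps$ by
$$
\delta=\gamma^{40},\qquad\gamma=r^{100d},\qquad\eps=C_3n^{5/2}r^{1/4},
$$
and assume that $\eps\le1/2$. We claim that, for large $C_3$, we have $|\mu|\le\delta/2$ at some point of the ball $|m-m_0|\le\eps$. Iterating this claim as in Subsection \ref{s:up}, now with $\theta=(16000d)^{-1}$, gives \eqref{upper1}. Suppose that the claim fails.

\emph{A change of inner product.}
Theorem \ref{t:aux} does not apply to $T$ directly, because $pq$ need not be small enough. We make it small by a similarity. Let $J\colon\C^n\to\ell^2(\text{words})$ be given by $(Jv)_w=20^{-|w|}qwv$, where $|w|$ is the length of $w$. The Hilbert--Schmidt norms of $J$ and of its derivatives in unit directions are at most $C$. By Lemma \ref{l:words},
\begin{equation}\label{Jp}
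|Jp|\le C\sqrt n\,|\mu|.
\end{equation}
Put $Dv=(v,\gamma^{-3}Jv)$ and $G=D^*D$, and let $\phi$ refer to this family $D$. We have $DA=\mathbf AD$, where $\mathbf A=A\oplus20S_A$ and $(S_Ac)_w=c_{wA}$. Similarly, $DB=\mathbf BD$. Since $\|\mathbf A\|,\|\mathbf B\|\le20$, the pair $G^{1/2}TG^{-1/2}$ belongs to $\U$. Define
$$
\Psi(m)=\Xi\bigl(G^{1/2}TG^{-1/2}\bigr)+C_4n\log\det G,
$$
where $C_4$ is a large constant chosen before $C_3$. The oscillation of $\Psi$ is at most $S=Cn^2\ell$.

Put $k=3S\eps^{-2}$, so that $1\le k\le\gamma^{-1}$. Let $m_1$ be a point of the ball at which
\begin{equation}\label{pot1}
\Psi-S\log|\mu|^2-k|m-m_0|^2
\end{equation}
is maximal. Comparison with $m_0$ shows that $m_1$ is interior and $|\mu(m_1)|\le2\delta$.

\emph{A holomorphic frame.}
Let $U$ be the isometry $DG^{-1/2}$ evaluated at $m_1$, and put $g(m)=U^*D(m)$. This matrix is holomorphic in $m$ and equals $G^{1/2}$ at $m_1$. Near $m_1$ we have
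$$
Dg^{-1}=U+\Delta,\qquad U^*\Delta=0,\qquad\Delta(m_1)=0,\qquad\pa_\xi\Delta(m_1)=\phi_\xi.
$$
Let $\tilde m=(\tilde T,\tilde p,\tilde q)=(gTg^{-1},gp,qg^{-1})$. Then
\begin{equation}\label{tilde}
\begin{gathered}
\tilde A=U^*\mathbf A(U+\Delta),\qquad\tilde B=U^*\mathbf B(U+\Delta),\\
\tilde p=U^*(p,\gamma^{-3}Jp),\qquad\tilde q=\gamma^3e_\varnothing^*(U+\Delta),
\end{gathered}
\end{equation}
where $e_\varnothing$ is the unit vector corresponding to the empty word. At $m_1$ we have $\|g\|\le C\gamma^{-3}$, $\|g^{-1}\|\le1$, $|\tilde p|\le C$ and $|\tilde q|\le\gamma^3$. Hence
\begin{equation}\label{Etilde}
E(\tilde T)=g\mu g^{-1}-\tilde p\tilde q
\end{equation}
has Hilbert--Schmidt norm at most $\gamma^2$ there.

Take $\Xi_0$ and $\N$ from Theorem \ref{t:aux} at the point $\tilde T(m_1)$. Since $G=g^*(I+\Delta^*\Delta)g$, the matrices $G^{1/2}$ and $(I+\Delta^*\Delta)^{1/2}g$ differ by a unitary factor on the left. By (x$_2$), near $m_1$ we have
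$$
\Psi\ge\Psi_0:=\Xi_0(\tilde T)-Cn|\Delta|^2+C_4n\log\det G,
$$
with equality at $m_1$. So \eqref{pot1} still has a local maximum at $m_1$ when $\Psi$ is replaced by the smooth function $\Psi_0$. All derivatives below are taken at $m_1$.

\emph{The conditions at the maximum.}
The space of triples has dimension $2n^2+2n$. By (x$_3$), its subspace
$$
\mathcal T=\{\xi:\pa_\xi\mu\in\C\mu,\ \ \tilde\xi:=\pa_\xi\tilde T\in\N\}
$$
has dimension at least $n^2+n+1$. Let $\xi\in\mathcal T$ be a unit vector, with $\pa_\xi\mu=\lambda\mu$.

The quantities $|\pa_\xi g|$, $|\phi_\xi|$ and $|\tilde\xi|$ are at most $C\gamma^{-3}$. The first order condition and (x$_4$) give $|\lambda|\le\gamma^{-11}$, so that $|\pa_\xi\mu|\le\gamma^{28}$. Hence $|\mu(m_1+s\xi)|\le C\gamma^{40}$ for $|s|\le\gamma^{20}$. By \eqref{Jp} and Cauchy's estimate, $|\pa_\xi(Jp)|\le C\sqrt n\,\gamma^{20}$. Now \eqref{tilde} and \eqref{Etilde} yield
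\begin{equation}\label{bounds}
\begin{gathered}
|\tilde\xi|\le C(1+|\phi_\xi|),\qquad|\pa_\xi\tilde p|\le2,\qquad|\pa_\xi\tilde q|\le\gamma^3|\phi_\xi|,\\
|\pa_{\tilde\xi}E|\le C\gamma^3(1+|\phi_\xi|).
\end{gathered}
\end{equation}
By \eqref{levi-log}, $L_\xi\log|\mu|^2=0$. The second order condition therefore reads
$$
L_{\tilde\xi}\Xi_0+(C_4-C)n|\phi_\xi|^2\le k.
$$
By (x$_4$), the first term is at least $-C(1+|\phi_\xi|^2)$. For large $C_4$ we obtain $|\phi_\xi|^2\le Ck$ and $L_{\tilde\xi}\Xi_0\le k$. Thus $\tilde\xi/(C\sqrt k)$ satisfies the conditions of (x$_5$).

\emph{The contradiction.}
For $\xi=(\alpha,\beta,\dot p,\dot q)$ and a similar vector $\xi'$ put
$$
\Omega(\xi,\xi')=\tr(\alpha\beta'-\beta\alpha')+\dot q'\dot p-\dot q\,\dot p'.
$$
Extend $\mathcal J$ by $(\dot p,\dot q)\mapsto(-\dot q^*,\dot p^*)$. The proof of \eqref{half} then gives unit vectors $\xi,\xi'\in\mathcal T$ with $\Omega(\xi,\xi')=1$.

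The form $\Omega$ is invariant under the action $h\cdot m=(hTh^{-1},hp,qh^{-1})$. The infinitesimal action $Zm=([Z,A],[Z,B],Zp,-qZ)$ satisfies
$$
\Omega(Zm,\zeta)=\tr(Z\pa_\zeta\mu),\qquad\pa_{Zm}\mu=[Z,\mu].
$$
We have $\pa_\xi\tilde m=g\cdot(\xi+Zm_1)$, where $Z=g^{-1}\pa_\xi g$ and $|Z|\le C\gamma^{-3}$, and likewise for $\xi'$. So $\Omega(\pa_\xi\tilde m,\pa_{\xi'}\tilde m)$ differs from $1$ by at most $\gamma$. On the other hand, (x$_5$), \eqref{bounds} and \eqref{ell} give
$$
|\Omega(\pa_\xi\tilde m,\pa_{\xi'}\tilde m)|\le Cn^2\ell rk+C\gamma^3\sqrt k\le C/C_3^2+\gamma.
$$
This is impossible for large $C_3$, and the claim follows.

\subsection{The lower bound \eqref{lower}}

Let $t=\delta^{1/N}\le1/2$ and $t'=t/4$. Assume first that $n=2N^2$. For $0\le k\le N-1$, let $W_k(t)$ be the weighted cyclic shift $e_i\mapsto w_ie_{i+1}$ on $\C^N$ with
$$
w_i=1\ \ (i\le k),\qquad w_i=t\ \ (k<i<N),\qquad w_N=t^{k+1}.
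$$
For $k\le N-2$, let $D_k(t)$ be the diagonal matrix whose first $k+1$ entries equal $t$ and whose other entries equal $1$. Then $D_k(t)W_k(t)=W_{k+1}(t)D_k(t)$.

Split $\C^n$ into $2N$ blocks of size $N$. Let $B$ be block diagonal, with the blocks
$$
W_0(t),\ \dots,\ W_{N-1}(t),\ W_{N-1}(t'),\ \dots,\ W_0(t').
$$
Let $A$ vanish on the last block and map each of the other blocks to the next one, using in turn the matrices
$$
D_0(t),\ \dots,\ D_{N-2}(t),\ I,\ t'D_{N-2}(t')^{-1},\ \dots,\ t'D_0(t')^{-1}.
$$
Both $A$ and $B$ are contractions, and the nonzero singular values of $A$ are at least $t/4$. The only nonzero block of $E=[A,B]$ is $W_{N-1}(t)-W_{N-1}(t')$, acting from block $N$ to block $N+1$. It has rank one and norm less than $t^N=\delta$.

For $|y|=t/2$ and $0<s\le1$, put $b=B-y$ and
$$
U_s(y)=\begin{pmatrix}A&-sb^*\\ sb&A^*\end{pmatrix},\qquad U_s^*U_s=\begin{pmatrix}A^*A+s^2b^*b&sE^*\\ sE&AA^*+s^2bb^*\end{pmatrix}.
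$$
The first and last blocks of $b$ have singular values at least $t/4$. So the two diagonal entries of $U_s^*U_s$ are block diagonal matrices bounded below by $s^2t^2/16$. On the blocks $N$ and $N+1$ they are bounded below by $t^2/16$. As $t^N\le t^2/64$, all the matrices $U_s(y)$ are invertible, and the singular values of $U_1(y)$ exceed $t/5$.

The kernel of $A$ is the last block and the kernel of $A^*$ is the first. Expanding the determinant at $s=0$, we therefore get
$$
\det U_s(y)=\kappa s^{2N}\det\bigl(W_0(t')-y\bigr)\,\overline{\det\bigl(W_0(t)-y\bigr)}+O(s^{2N+1}),
$$
where $\kappa\ne0$ does not depend on $y$. The eigenvalues of $W_0(t')$ lie inside the circle $|y|=t/2$, and those of $W_0(t)$ lie outside. Hence $\det U_1(y)$ winds $N$ times around the origin.

Suppose that a commuting pair $(A',B')$ lies within $t/5$ of $(A,B)$. The corresponding matrices $U_1'(y)$ are joined to $U_1(y)$ by segments of invertible matrices, so their determinant also winds $N$ times. But $A'$ commutes with $b'=B'-y$, and so
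$$
\det U_1'(y)=\det(A'A'^*+b'b'^*)\ge0.
$$
This contradiction proves \eqref{lower}.

If $n>2N^2$, we add a zero block to $A$ and $B$. This adds to $U_1(y)$ a direct summand with singular values $t/2$ and positive determinant, and the argument is unchanged.

\subsection{The lower bound \eqref{lower1}}

Here we count dimensions, and implicit constants may depend on $n$. By a theorem of Gan and Ginzburg \cite{GG}, the variety $\{(T,p,q):E(T)+pq=0\}$ has dimension $n^2+2n$. Hence its projection $\mathcal X_n$, and every tangent cone of $\mathcal X_n$, has dimension at most $n^2+2n$.

Assume first that $n=2N(N+1)$ with $N$ even. Let $\m=(x,y)\subset\C[x,y]$, and let $T_0$ be the pair of multiplications by $x$ and $y$ on the graded $n$-dimensional module $\mathcal M=(\C[x,y]/\m^N)^{\oplus4}$, in the basis of monomials. Its commutant $\Z$ consists of the $4\times4$ matrices over $\C[x,y]/\m^N$ and has dimension $4n$.

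Let $\Lambda\xi=\pa_\xi E(T_0)$. The range of $\Lambda$ is the annihilator of $\Z$ under the trace pairing, so $\dim\ker\Lambda=n^2+4n$. The kernel contains the space $\mathcal G$ of all pairs $[Z,T_0]$, which has dimension $n^2-4n$. By the Koszul resolution, the quotient $\ker\Lambda/\mathcal G$ is $\operatorname{Ext}^1(\mathcal M,\mathcal M)$. Computed from the presentation of $\mathcal M$, this group is the sum of $16$ copies of $\operatorname{Hom}_{\C[x,y]}(\m^N,\C[x,y]/\m^N)$. It thus contains $16$ copies of
$$
\operatorname{Hom}_\C(\m^N/\m^{N+1},\ \m^{N-1}/\m^N).
$$
Their total dimension is $8n$, so they exhaust the quotient. These classes have degree $-1$, that is, they are represented by pairs of matrices preserving the grading. Therefore $\ker\Lambda=\mathcal G\oplus\H$, where $\H$ consists of such pairs and $\dim\H=8n$.

Choose graded complements $\mathcal K$ of $\ker\Lambda$ and $\mathcal R$ of $\Ran\Lambda$. By the implicit function theorem, for small $h\in\H$ there is a unique small $\kappa(h)\in\mathcal K$ such that the pair $T(h)=T_0+h+\kappa(h)$ satisfies $E(T(h))\in\mathcal R$. The map $\kappa$ is holomorphic, and $\kappa(h)=O(|h|^2)$.

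For $|s|=1$, let $P_s$ act as $s^{-j}$ on the elements of $\mathcal M$ of degree $j$. By uniqueness, $T(sh)=sP_sT(h)P_s^{-1}$. So if $Z\in\Z$ has degree $j$, then $\tr\bigl(ZE(T(h))\bigr)$ is a homogeneous polynomial in $h$ of degree $j+2$.

Let $\mathcal V\subset\H$ be the cone on which these polynomials vanish for all $j<N/2$. It is defined by $2N(N+2)<2n$ equations, so $\dim\mathcal V>6n$. The trace pairing between $\Z$ and $\mathcal R$ is nondegenerate. Hence $E(T(th))=O(t^{N/2})$ as $t\to0$ for every $h\in\mathcal V$.

Since $\dim(\mathcal V+\mathcal G)>n^2+2n$, some vector $h+[Z,T_0]$ with $h\in\mathcal V$ lies outside the tangent cone of $\mathcal X_n$ at $T_0$. This vector is the velocity at $t=0$ of the curve $T_t=e^{tZ}T(th)e^{-tZ}$. For small $t>0$ we thus have
$$
\dist(T_t,\mathcal X_n)\ge c_nt,\qquad E(T_t)=O(t^{N/2}).
$$
Dividing $T_t$ by $2$ to obtain contractions, we get $F_n^1(\delta)\ge c_n\delta^{2/N}$.

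For a general large $n$, take the largest even $N$ with $n'=2N(N+1)\le n$, and consider $T_t\oplus(I,0)$. Suppose that it is within $o(t)$ of a pair $(A',B')\in\mathcal X_n$ along a sequence $t\to0$. The Riesz projection $P$ of $A'$ for the disc of radius $1/2$ about $0$ is then within $o(t)$ of the projection onto the first summand. Since $[PA',PB'P]=P[A',B']P$, compression to $\Ran P$ yields a pair in $\mathcal X_{n'}$ within $o(t)$ of $T_t$. This is a contradiction, and \eqref{lower1} follows.

\end{document}
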